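\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\bbl}{\mathbb{L}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

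\title[Regularity without lattices]{Regularity of the $p$-adic Riemann--Hilbert correspondence without lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth algebraic variety over a $p$-adic field, and let $\bbl$ be a de Rham $\Qp$-local system on $X^{\an}$, not assumed to have a $\Zp$-lattice. We prove that the connection attached to $\bbl$ by Liu and Zhu is algebraic and regular singular, with rational exponents whose denominators are bounded in terms of $p$ and the rank. This removes the lattice hypothesis from the regularity theorem of Diao, Lan, Liu and Zhu. The main step is a monodromy theorem on annuli that is uniform in the local system and in the base field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorems}

Let $K$ be a CDVF (complete discrete valuation field) of mixed characteristic $(0,p)$ with perfect residue field. By the rigidity theorem of Liu and Zhu \cite{LZ17}, a $\Qp$-local system $\bbl$ on a geometrically connected smooth rigid space over $K$ is de Rham once one classical stalk is. It then gives a filtered vector bundle with integrable connection $\DdR(\bbl)$, of the same rank. Gao \cite{Gao} proved the corresponding rigidity along embeddings of CDVFs with imperfect residue fields.

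We ask what the de Rham condition forces \emph{at infinity}. If $\bbl$ has a $\Zp$-lattice, Diao, Lan, Liu and Zhu \cite{DLLZ} show that $\DdR(\bbl)$ has regular singularities. In general, however, a $\Qp$-local system on a rigid space has lattices only locally \cite{dJ95}. The local systems on period domains are the basic examples. Near a puncture, such a local system can have non-compact monodromy, and its Hodge filtration can have an essential singularity. We prove that its connection is nevertheless regular.

\begin{notation}\label{notaintro}
A \emph{connection} is a vector bundle with an integrable connection. A connection with logarithmic poles along a strict normal crossings divisor is \emph{normalized} if the eigenvalues of its residues lie in $\mathbb{Q}\cap[0,1)$.

For an interval $I\subset(0,\infty)$, let $A(I)$ be the annulus $|z|\in I$, and put $\theta=z\,d/dz$. Let $[m]$ denote the map $z\mapsto z^m$. A connection on an open annulus is \emph{unipotent} if it has a basis on which $\theta$ acts by a constant nilpotent matrix. Equivalently, it is a successive extension of trivial connections.
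\end{notation}

\begin{theorem}\label{thmmain} (cf. \S\ref{secext}.)
For each $n$ there is an integer $m=m(n,p)\geq1$ with the following properties.
\begin{enumerate}
\item Let $\overline X$ be a smooth rigid space over $K$, let $Z\subset\overline X$ be a strict normal crossings divisor, and let $\bbl$ be a de Rham $\Qp$-local system of rank $n$ on $\overline X\setminus Z$. Then $\DdR(\bbl)$ extends uniquely to a normalized logarithmic connection on $\overline X$. The eigenvalues of the residues lie in $\frac1m\mathbb{Z}$.
\item Let $X$ be a smooth algebraic variety over $K$, and let $\bbl$ be a de Rham $\Qp$-local system on $X^{\an}$. There is an algebraic connection $\DdR^{\mathrm{alg}}(\bbl)$ on $X$, regular singular with rational exponents, together with an isomorphism of connections
\[
\DdR^{\mathrm{alg}}(\bbl)^{\an}\simeq\DdR(\bbl).
\]
This pair is unique up to unique isomorphism. The resulting functor $\DdR^{\mathrm{alg}}$ is a tensor functor and commutes with pullback along morphisms of varieties.
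\end{enumerate}
\end{theorem}

\begin{cor}\label{corsimply}
In Thm. \ref{thmmain}(2), suppose that $X_{\overline K}$ is connected and simply connected, for example $X=\mathbb{A}^d$. Then $\DdR(\bbl)$ has a basis of horizontal sections on all of $X^{\an}$.
\end{cor}

Both results rest on the following theorem.

\begin{theorem}\label{thmannulus} (cf. \S\ref{secuniform}.)
For each $n$ there are $m=m(n,p)\geq1$ and $\varepsilon=\varepsilon(n,p)\in(0,1)$ with the following property. Let $0\leq\alpha<\beta\leq\infty$, and let $\bbl$ be a de Rham $\Qp$-local system of rank $n$ on $A((\alpha,\beta))$. Then $[m]^*\DdR(\bbl)$ is unipotent on the annulus
\[
\varepsilon^{-1}\alpha^{1/m}<|z|<\varepsilon\beta^{1/m},
\]
whenever this annulus is non-empty.
\end{theorem}

The constants are independent of $K$, of $\bbl$, and of the Hodge--Tate weights. The case $\alpha=0$ is a monodromy theorem at a puncture.

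\begin{remark}
We describe the relation to earlier work.
\begin{enumerate}
\item For local systems with a lattice, the logarithmic extension and the algebraic connection are constructed in \cite{DLLZ}. That construction first extends the lattice to the Kummer \'etale site of $\overline X$, by applying a rigid Abhyankar lemma (cf. \cite{Lut93}) to its finite quotients. This step is unavailable without a lattice, and our method is different.
\item The relative $p$-adic monodromy theorem was proved near classical points by Shimizu \cite{Shi22}, for curves by Diao--Moon--Yao \cite{DMY}, and near every point of a smooth rigid space by Du \cite{Du}. We use Du's theorem, together with the pointwise criterion of Guo--Yang \cite{GY}. These results apply to small annuli around a puncture, with a different cover for each annulus. The problem is to control infinitely many such covers at once.
\item We also rely on the theory of $p$-adic differential equations, in particular on the Fuchs theorem of Christol--Mebkhout \cite{CM97,Ked10}. The passage to higher dimension adapts Kedlaya's generization argument \cite[\S3.4]{Ked07}.
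\end{enumerate}
\end{remark}

\begin{example}
The following examples mark the limits of the result.
\begin{enumerate}
\item The Hodge filtration need not be algebraic. The Gross--Hopkins period map gives a rank two de Rham local system on $\mathbb{P}^1$ over $W(\overline{\mathbb{F}}_p)[1/p]$, with trivial connection and tautological filtration (cf. \cite{dJ95}). Pull it back along an entire function $\mathbb{A}^{1,\an}\to\mathbb{A}^{1,\an}\subset\mathbb{P}^{1,\an}$ that is not a polynomial. The filtration does not extend over $\infty$. By \cite{DLLZ}, there is no lattice near $\infty$.
\item Local finiteness of monodromy does not imply regularity. The irregular connection $d-dz$ on $\mathbb{A}^1$ becomes trivial on the covering $z=\log w$, where $|w-1|<1$. It therefore becomes trivial on a finite \'etale cover of every closed disc. The degrees of these covers are unbounded.
\end{enumerate}
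\end{example}

Thus our theorem concerns the connection only. We also make no claim on the question in \cite[Rem. 1.4]{LZ17} of whether one finite \'etale cover makes all stalks of $\bbl$ semistable.

The proof has three steps. First, the finite groups supplied by Du's theorem act on $F$-isocrystals. Their characters are therefore $\Qp$-valued, and their orders are bounded in terms of $n$ and $p$. Second, this bounds the radii of convergence from below, so that by convexity the radii are constant away from the ends of the annulus. A wild character with constant radius must have one specific radius, and a Kummer pullback excludes that value. Third, to treat a family of punctured discs, we specialize to the Shilov points of the base. Their completed residue fields are CDVFs whose residue fields are in general imperfect, and we pass to their perfections as in \cite[\S3]{Gao}.

\subsection{Structure of the paper}
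\S\ref{secannuli} collects facts about connections and covers of annuli. We bound the local monodromy groups in \S\ref{secbound}, and prove Thm. \ref{thmannulus} in \S\ref{secuniform}. Families are treated in \S\ref{secfamily}. We prove Thm. \ref{thmmain} and Cor. \ref{corsimply} in \S\ref{secext}.

\subsection{Notations and conventions}
We normalize $|p|=p^{-1}$ and put $\omega=p^{-1/(p-1)}$. Let $C$ be the completion of $\overline K$. Rigid spaces are viewed as adic spaces, and varieties are separated. A $\Qp$-local system is understood in the sense of \cite{dJ95}, so it has a lattice on some open neighbourhood of each point. On de Rham local systems, $\DdR$ is a tensor functor that commutes with pullback \cite{LZ17}.

\section{Connections on annuli}\label{secannuli}

This section contains no $p$-adic Hodge theory. We recall the basic properties of radii of convergence, and estimate them for connections with finite monodromy.

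\subsection{Radii of convergence}

\begin{notation}
Let $M$ be a connection of rank $n$ on $A(I)$, and let $\rho\in I$. Choose a generic point of radius $\rho$, that is, a point $t$ with values in a complete algebraically closed field which induces the $\rho$-Gauss norm. The \emph{intrinsic radius} $\IR(M,\rho)$ is the largest $R\leq1$ such that $M$ is trivial on the disc $|z/t-1|<R$. It is the smallest of the intrinsic subsidiary radii
\[
\IR_1(M,\rho)\leq\dots\leq\IR_n(M,\rho)\leq1.
\]
These numbers are unchanged by extension of the base field.
\end{notation}

\begin{prop}\label{propradii} \cite[Ch. 9, Lem. 10.3.2, Thm. 11.3.2]{Ked10}
\begin{enumerate}
\item The multiset of subsidiary radii is additive in short exact sequences, and
\[
\IR(M\otimes M',\rho)\geq\min\{\IR(M,\rho),\IR(M',\rho)\}.
\]
\item For each $i$, the function $r\mapsto-\sum_{j\leq i}\log\IR_j(M,e^{-r})$ is continuous, convex and piecewise affine, with slopes in $\frac1{n!}\mathbb{Z}$.
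\item Put $R=\IR(M,\rho)$. If $p\nmid m$, then $\IR([m]^*M,\rho^{1/m})=R$. Moreover,
\[
\IR([p]^*M,\rho^{1/p})\geq\min\{R^{1/p},pR\}.
\]
\end{enumerate}
\end{prop}

\begin{theorem}[Christol--Mebkhout]\label{thmCM}
Let $I$ be an open interval, and let $M$ be a connection of rank $n$ on $A(I)$ with $\IR(M,\rho)=1$ for all $\rho\in I$. If $M_C$ is unipotent on some non-empty open subannulus, then $M$ is unipotent.
\end{theorem}

\begin{proof}
This is a special case of the $p$-adic Fuchs theorem \cite{CM97}, for which we follow \cite[\S13.4--13.6]{Ked10}. Suppose first that $I$ is relatively compact in $(0,\infty)$. Then $M$ has an exponent in $\mathbb{Z}_p^n$. It is well defined up to weak equivalence, and compatible with restriction to subannuli and with extension of scalars. By hypothesis it is weakly equivalent to $0$, so it lies in $\mathbb{Z}^n$. By \cite[Thm. 13.6.1]{Ked10}, $M$ is unipotent.

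For general $I$, exhaust $I$ by relatively compact open intervals. On each of them, the span of a basis as in Notation \ref{notaintro} is $\ker\theta^n$. Hence these spans are compatible with restriction.
\end{proof}

\subsection{Covers of annuli}\label{subseccovers}

In this subsection the base field is $C$. A \emph{$G$-annulus} over an open annulus $A(J)$ is a Galois finite \'etale cover $f:A'\to A(J)$, with group $G$, such that $A'$ is an open annulus. We use the following standard facts.
\begin{enumerate}
\item[(a)] By semistable reduction, any finite \'etale cover of an annulus of positive width restricts, over some non-empty open subannulus, to a disjoint union of open annuli.
\item[(b)] For a suitable coordinate $u$ on a $G$-annulus, we have $z=cu^{|G|}(1+h)$ with $|h|<1$. Hence $G$ preserves $|u|$. For a subgroup $G'\subset G$, the quotient $A'/G'$ is an open annulus with coordinate $\prod_{g\in G'}g^*u$.
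\item[(c)] The reduction of $g^*u/u$ is a constant, and defines a character of $G$ with values in the residue field of $C$. Its kernel $P$ is a $p$-group. Indeed, if $g\in P$ has order prime to $p$, then averaging $u$ over $\langle g\rangle$ gives a $g$-invariant coordinate, so $g=1$. The group $G/P$ is cyclic of order prime to $p$, and $A'/P\to A(J)$ is the Kummer cover $[\,|G/P|\,]$.
\end{enumerate}
A representation $\tau$ of $G$ over $C$ gives a connection $M_\tau=(f_*\cO_{A'}\otimes_C\tau)^G$ on $A(J)$. This construction is an exact tensor functor.

\begin{defn}\label{defbounded}
A connection $M$ on an open annulus $A(I)$ is \emph{$N$-bounded} if every non-empty open subinterval of $I$ contains a non-empty open interval $J$ with the following property. There are a $G$-annulus over $A(J)$ with $|G|\leq N$, and a faithful representation $\tau$ of $G$, such that $M|_{A(J)}$ has a filtration by subconnections with associated graded $M_\tau$.
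\end{defn}

The next lemma is an easy case of the splitting estimates for covers of discs, cf. \cite{Lut93}.

\begin{lemma}\label{lemlower}
If $M$ is $N$-bounded, then $\IR(M,\rho)\geq\omega^{pN}$ for all $\rho\in I$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $\rho$ lies in an interval $J$ as in Def. \ref{defbounded}. Consider an open disc $|x|<s$ over a complete algebraically closed field, and a unit $f$ on it with $f(0)=1$. We have $|f-1|\leq|x|/s$. So $f$ has roots of every order prime to $p$ on the whole disc, and has a $p$-th root on $|x|<\omega^ps$. By Kummer theory, applied on closed subdiscs, a cyclic cover of prime degree splits on $|x|<\omega^ps$.

The group $G$ is solvable and has at most $N$ composition factors. Hence the $G$-annulus splits over $|z/t-1|<\omega^{pN}$, and $M_\tau$ is trivial there. On an open disc, an extension of trivial connections is trivial.
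\end{proof}

\begin{lemma}\label{lemdegreep}
Let $A'\to A(J)$ be a $G$-annulus with $|G|=p$, and let $\chi$ be a non-trivial character of $G$. If $\IR(M_\chi,\rho)$ is independent of $\rho\in J$, then it equals $\omega^p$.
\end{lemma}

\begin{proof}
Let $t$ be a generic point of $A'$, with conjugates $t=t_0,\dots,t_{p-1}$. By (c), $G$ preserves the disc $\Delta=\{|u/t-1|<1\}$, and so acts on it by isometries. Every non-trivial element generates $G$. Hence the numbers $|t_i/t_j-1|$, for $i\neq j$, have a common value $s$.

On $\Delta$, the function $z/z(t)-1$ has supremum norm $1$, and its zeros are the $t_j$, each simple. Therefore
\begin{equation}\label{eqproduct}
|z/z(t)-1|=\prod_{j=0}^{p-1}|u/t_j-1|\qquad\text{on }\Delta.
\end{equation}
It follows that the cover splits over $|z/z(t)-1|<R$ if and only if $R\leq s^p$. Thus $\IR(M_\chi,|z(t)|)=s^p$. Letting $u\to t$ in \eqref{eqproduct} shows that
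\[
\delta:=\Bigl|\frac uz\,\frac{dz}{du}\Bigr|(t)=s^{p-1}.
\]
So the radius equals $\delta^{p/(p-1)}$.

Write $z=\sum_ib_iu^i$, with dominant term $b_pu^p$. As the cover is \'etale, $u\,dz/du=\sum_iib_iu^i$ is a unit on $A'$. It thus has a dominant term, say of index $i_0$, and
\[
\delta=|i_0b_{i_0}/b_p|\cdot|t|^{i_0-p}.
\]
If this is independent of $|t|$, then $i_0=p$ and $\delta=|p|$. The radius is then $|p|^{p/(p-1)}=\omega^p$.
\end{proof}

\section{Bounding the local monodromy}\label{secbound}

We now show that the connection of a de Rham local system on an annulus is $N$-bounded, with $N$ depending only on $p$ and the rank.

\subsection{Semistable local systems}

We need two results. In both, the base field is a CDVF with perfect residue field.

\begin{theorem}\label{thmDu} \cite[Thm. 1.4]{Du}
Let $\bbl$ be a de Rham $\Qp$-local system on a smooth rigid space $X$. Every point of $X$ has an open neighbourhood $U$ with a finite \'etale surjection $Y\to U$, such that $\bbl_y$ is semistable for every classical point $y\in Y$.
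\end{theorem}

\begin{theorem}\label{thmGY} \cite{GY}
Let $\cY$ be a semistable formal scheme over $\cO_K$. A $\Zp$-local system on its generic fibre whose stalks at all classical points are semistable is a semistable local system.
\end{theorem}

Being semistable means that $\bbl$ is associated with an $F$-isocrystal $\cE$ on the log crystalline site of $\cY/p$. The isocrystal is functorial in $(\cY,\bbl)$, and its realization on the generic fibre is the connection $\DdR(\bbl)$. See \cite{Fal02,DLMS,GY}.

\begin{lemma}\label{lemnode}
Let $\pi$ be a uniformizer of $K$, let $k$ be the residue field, and put $K_0=W(k)[1/p]$. Let $Y$ be the annulus $|\pi|\leq|u|\leq1$. Suppose that a finite group $G$ acts on $Y$ over $K$ and preserves $|u|$. Let $\bbl$ be a $G$-equivariant $\Zp$-local system on $Y$ that is semistable at all classical points.

Then on the open annulus $|\pi|<|u|<1$, the connection $\DdR(\bbl)$ has a $G$-stable filtration whose associated graded is equivariantly isomorphic to $(D\otimes_{K_0}\cO,\,1\otimes d)$. Here $D$ is an $F$-isocrystal over $k$, and $G$ acts on $D$ by automorphisms of $F$-isocrystals.
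\end{lemma}

\begin{proof}
The group $G$ acts on the canonical model
\[
\cY=\operatorname{Spf}\cO_K\langle u,v\rangle/(uv-\pi)
\]
and multiplies $u$ and $v$ by units. By Thm. \ref{thmGY}, we obtain a $G$-equivariant log $F$-isocrystal $\cE$. Let $y$ be the node, with its induced log structure. Then $G$ acts on the log point $y$ over $\operatorname{Spec}k$.

The open annulus is the tube of $y$. We recall why the realization of $\cE$ on this tube is an exact functor of $\cE|_y$. On an affinoid $T$ inside the tube, the functions $u$, $v$ and $\pi$ are topologically nilpotent. So the map $\operatorname{Spec}\cO^+(T)/p\to\cY/p$, composed with a large power $F^a$ of Frobenius, factors through $y$. One then uses the isomorphism $F^{a*}\cE\simeq\cE$. This description is functorial, and in particular compatible with $G$.

An $F$-isocrystal on $y$ is a $\varphi$-module over $K_0$ with commuting residue operators $N_1,N_2$ that satisfy $N_i\varphi=p\varphi N_i$; cf. \cite{HK94}. The $N_i$ are therefore nilpotent. The kernels of the powers of the ideal $(N_1,N_2)$ form a canonical filtration of $\cE|_y$. Its associated graded has zero residues, so it is the pullback of an $F$-isocrystal $D$ on $\operatorname{Spec}k$ with trivial log structure. This pullback functor is fully faithful, and $G$ acts trivially on $\operatorname{Spec}k$. Hence $G$ acts on $D$ by automorphisms of $F$-isocrystals. The realization of $D$ on the tube is $(D\otimes_{K_0}\cO,1\otimes d)$, with the diagonal action.
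\end{proof}

\subsection{The bound}

\begin{prop}\label{propbounded}
There is an integer $N=N(n,p)$ such that $\DdR(\bbl)_C$ is $N$-bounded for every $K$ and every de Rham $\Qp$-local system $\bbl$ of rank $n$ on an open annulus $A(I)$ over $K$.
\end{prop}

\begin{proof}
Given a non-empty open subinterval of $I$, choose in it a radius $\rho\notin p^{\mathbb{Q}}$. The closed annuli of positive width containing the $\rho$-Gauss point form a neighbourhood basis of that point. By Thm. \ref{thmDu}, we can choose one of them, inside the given subinterval, on which $\bbl$ has a lattice and which has a finite \'etale cover making all classical stalks semistable. Semistability of the stalks persists under further covers and under finite extensions of $K$.

Pass to a Galois closure, extend $K$, and apply \S\ref{subseccovers}(a), which holds already over a finite extension of $K$. We obtain a closed annulus $Y=\{|\pi|^e\leq|u|\leq1\}$ with $e\geq1$, which is Galois with some group $G$ over a closed subannulus of $A(I)$. Since $G$ preserves $|u|$, we may shrink to the case $e=1$.

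Lem. \ref{lemnode} gives a representation $\tau:G\to\GL(D)$ of dimension $n$ over $K_0$ that commutes with $\varphi$. Let $A(J)$ be the image of $A'=\{|\pi|<|u|<1\}$. The filtration in the lemma descends to $\DdR(\bbl)|_{A(J)}$, and over $C$ its associated graded is $M_\tau$. Replacing $A'$ by $A'/\ker\tau$, we may assume that $\tau$ is faithful.

It remains to bound $|G|$. The map $\varphi$ is bijective and Frobenius-semilinear. So the characteristic polynomial of each $\tau(g)$ is fixed by the Frobenius of $K_0$, and lies in $\Qp[T]$. Only finitely many roots of unity have degree at most $n$ over $\Qp$. Hence the exponent of $G$ divides an integer $b=b(n,p)$. By Burnside's theorem, a subgroup of $\GL_n$ of exponent dividing $b$, over a field of characteristic zero, has order at most $b^{n^3}$ \cite[\S36]{CR62}.
\end{proof}

\section{The uniform monodromy theorem}\label{secuniform}

By Prop. \ref{propbounded}, Thm. \ref{thmannulus} reduces to a statement about differential equations, which we prove here.

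\subsection{Bounded connections on long annuli}

\begin{theorem}\label{thmODE}
Given $n$ and $N$, there are $m\geq1$ and $\varepsilon\in(0,1)$ with the following property. Let $M$ be a connection of rank $n$ on $A((\alpha,\beta))$ such that $M_C$ is $N$-bounded. Then $[m]^*M$ is unipotent on $A(I_0)$, where
\[
I_0=(\varepsilon^{-1}\alpha^{1/m},\ \varepsilon\beta^{1/m}),
\]
provided that $I_0$ is non-empty.
\end{theorem}

\begin{proof}
We may assume $N\geq2$. We work over $C$ until the last step.

\textbf{Step 1: choice of $m$.}
The function $R\mapsto\min\{R^{1/p},pR\}$ is increasing on $(0,1]$, and its iterates converge to $1$. Choose $a$ such that the $a$-th iterate sends $\omega^{pN}$ to a number greater than $\omega^p$. Let $m_0$ be the prime-to-$p$ part of $N!$. Put
\[
m=p^am_0,\qquad M'=[m]^*M,\qquad I'=(\alpha^{1/m},\beta^{1/m}).
\]
By Lem. \ref{lemlower} and Prop. \ref{propradii}(3),
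\begin{equation}\label{eqlarge}
\IR(M',\rho)>\omega^p\qquad\text{for all }\rho\in I'.
\end{equation}

We claim that $M'$ is $N$-bounded, with all the groups in Def. \ref{defbounded} being $p$-groups. Pull back a $G$-annulus for $M$ along $[m]$. Since $|G/P|$ divides $m_0$, the quotient by $P$ becomes split, by \S\ref{subseccovers}(c). After shrinking the interval, all components of the pullback are annuli, by \S\ref{subseccovers}(a). The stabilizer of a component is contained in $P$, and we restrict $\tau$ to it. This proves the claim.

\textbf{Step 2: choice of $\varepsilon$.}
Let
\[
T=\bigoplus_{j=0}^{N-1}M'^{\otimes j}.
\]
Its rank $n'$ depends only on $n$ and $N$. By Prop. \ref{propradii}(1), we have $\IR(T,\rho)=\IR(M',\rho)$. Put $\gamma=-\log\omega^p$. By \eqref{eqlarge}, the functions
\[
F_i(r)=-\sum_{j\leq i}\log\IR_j(T,e^{-r}),\qquad1\leq i\leq n',
\]
take values in $[0,n'\gamma]$. They are convex, with slopes in $\frac{1}{n'!}\mathbb{Z}$.

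If $F_i$ has positive slope at some point, then its slope is at least $1/n'!$ everywhere to the right. That point is thus within distance $n'!\,n'\gamma$ of the right end of the domain. The same reasoning applies to negative slopes and the left end. Set
\[
\varepsilon=\exp(-n'!\,n'\gamma).
\]
Then every subsidiary radius $\IR_j(T,\rho)$ is constant for $\rho\in I_0$.

\textbf{Step 3: the wild monodromy vanishes.}
By Step 1, there are a non-empty open interval $J\subset I_0$, a $P$-annulus over $A(J)$ with $P$ a $p$-group of order at most $N$, and a faithful representation $\tau$ of $P$, such that $M'|_{A(J)}$ has associated graded $M_\tau$.

Suppose that $P\neq1$. Then $P$ has a character $\chi$ of order $p$. As $\tau$ is faithful, the Burnside--Brauer theorem shows that $\chi$ occurs in $\tau^{\otimes j}$ for some $0\leq j<|P|$. Hence $M_\chi$ is a subquotient of $T|_{A(J)}$. For each $\rho\in J$, the radius $\IR(M_\chi,\rho)$ is therefore one of the finitely many constants from Step 2. By continuity it is independent of $\rho$.

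Now apply Lem. \ref{lemdegreep} to the quotient of the $P$-annulus by $\ker\chi$. It gives $\IR(M_\chi,\rho)=\omega^p$, whereas every subsidiary radius of $T$ exceeds $\omega^p$ by \eqref{eqlarge}. This contradiction shows that $P=1$. Thus $M'$ is unipotent on $A(J)$.

\textbf{Step 4: conclusion.}
By Step 3, $\IR(M',\rho)=1$ for $\rho\in J$. By Step 2, this radius is constant on $I_0$, so it equals $1$ on all of $I_0$. Thm. \ref{thmCM} now shows that $[m]^*M$ is unipotent on $A(I_0)$, over the original base field.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thmannulus}]
Combine Prop. \ref{propbounded} and Thm. \ref{thmODE}.
\end{proof}

\section{Families of punctured discs}\label{secfamily}

We extend Thm. \ref{thmannulus} to families, and then to punctured polydiscs. Fix $n$, and let $m$ and $\varepsilon$ be as in that theorem. Write $\Delta^*=A((0,1])$ and $\Delta^*_\varepsilon=A((0,\varepsilon))$.

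\subsection{Change of base fields}\label{subsecbase}

Let $V$ be a smooth affinoid over $K$, with ring $R$, and let $\xi_1,\dots,\xi_s$ be its Shilov points. Each completed residue field $\mathcal{H}(\xi_a)$ is a CDVF whose residue field is finitely generated over that of $K$. Adjoin compatible $p$-power roots of a lifted $p$-basis, and complete, as in \cite[\S3]{Gao}. This gives a CDVF $\bbk_a$ with perfect residue field.

The map $R\to\prod_a\bbk_a$ is an isometry for the spectral norm. This norm defines the topology of $R$, because $R$ is reduced. Let $J$ be a closed interval with endpoints in $p^{\mathbb{Q}}$, and let $M$ be a vector bundle on $V\times A(J)$. Then
\begin{equation}\label{eqembed}
M(V\times A(J))\longrightarrow\prod_aM(A(J)_{\bbk_a})
\end{equation}
is a topological embedding. This is clear on Laurent series when $M$ is free, and in general $M$ is a direct summand of a free module.

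Let $\bbl$ be de Rham on $V\times\Delta^*$. The comparison isomorphism
\[
\bbl\otimes\cO\mathbb{B}_{\mathrm{dR}}\simeq\DdR(\bbl)\otimes\cO\mathbb{B}_{\mathrm{dR}}
\]
pulls back to $(V\times\Delta^*)_{\bbk_a}$. Taking invariants shows that the pullback of $\bbl$ is de Rham, and that its connection is the base change of $\DdR(\bbl)$. The map $R\to\bbk_a$ is a classical point of $V_{\bbk_a}$. Restricting to the fibre over it, we see that the pullback of $\DdR(\bbl)$ to $\Delta^*_{\bbk_a}$ is the connection of a de Rham local system. Thm. \ref{thmannulus} applies to it, with the same $m$ and $\varepsilon$.

\subsection{Unipotence in families}

The following variant of the method of \cite[\S3.4]{Ked07} recovers constant terms by means of universal polynomials in $\theta$.

\begin{lemma}\label{lemprojector}
There are polynomials $Q_j\in\mathbb{Q}[x]$, for $j\geq1$, with the following property. Let $M=H\otimes\cO$ be a unipotent connection of rank $n$ on an open annulus over a complete extension of $\Qp$, where $H=\ker\theta^n$. For every section $s=\sum_{i\in\mathbb{Z}}z^ih_i$ with $h_i\in H$, the sequence $Q_j(\theta)s$ converges to $h_0$ on each closed subannulus.
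\end{lemma}

\begin{proof}
Put
\[
P_j(x)=\prod_{0<|i|\leq j}(1-x/i)^n=\pm\binom{x-1}{j}^n\binom{x+j}{j}^n.
\]
Let $S_j$ be the polynomial of degree less than $n$ with $P_jS_j\equiv1\bmod x^n$, and put $Q_j=P_jS_j$.

Let $\delta$ be the forward difference operator. On polynomials of degree at most $d$, we have $d/dx=\sum_{i=1}^d(-1)^{i-1}\delta^i/i$. So differentiation multiplies the $p$-adic supremum norm on $\mathbb{Z}$ by at most $d$. The polynomial $P_j$ is integer-valued, of degree $2nj$. Hence its Taylor coefficients of order less than $n$, at all integers, are bounded by a fixed polynomial in $j$. As $P_j(0)=1$, the same holds for $S_j$ and for $Q_j$.

Let $\nu=\theta|_H$. On $z^iH$, the operator $Q_j(\theta)$ acts as $Q_j(i+\nu)$. This is the identity for $i=0$ and is zero for $0<|i|\leq j$. For all other $i$, its norm is bounded by a fixed polynomial in $j$. Since $s$ converges on the open annulus, the terms $z^ih_i$ decay geometrically in $|i|$ on each closed subannulus. The lemma follows.
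\end{proof}

\begin{prop}\label{propfamily}
Let $V$ be a smooth rigid space over $K$, and let $\bbl$ be de Rham of rank $n$ on $V\times\Delta^*$. Let $M$ be the restriction of $[m]^*\DdR(\bbl)$ to $V\times\Delta^*_\varepsilon$, and let $H$ be the direct image on $V$ of $\ker(\theta^n:M\to M)$. Then $H$ is a vector bundle, it is stable under the connection in the directions of $V$, and
\[
H\otimes_{\cO_V}\cO_{V\times\Delta^*_\varepsilon}\xrightarrow{\ \sim\ }M.
\]
\end{prop}

\begin{proof}
We may assume that $V$ is affinoid, with ring $R$, and write $H$ for the module of global sections killed by $\theta^n$. By \S\ref{subsecbase}, $M$ is unipotent over each $\bbk_a$.

Let $I\subset(0,\varepsilon)$ be an open interval, and let $s\in M(V\times A(I))$. By Lem. \ref{lemprojector} and \eqref{eqembed}, the sequence $Q_j(\theta)s$ is Cauchy over each closed subinterval of $I$. Its limit $\Pi(s)$ defines an $R$-linear projector onto the sections killed by $\theta^n$. Moreover,
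\begin{equation}\label{eqexpand}
s=\sum_{i\in\mathbb{Z}}z^i\,\Pi(z^{-i}s).
\end{equation}
Indeed, by \eqref{eqembed}, both the convergence and the equality can be checked over the fields $\bbk_a$.

Fix a closed interval $J\subset(0,\varepsilon)$ of positive length, with endpoints in $p^{\mathbb{Q}}$. Put $R_J=\cO(V\times A(J))$ and $M_J=M(V\times A(J))$. The space $V\times\Delta^*_\varepsilon$ is quasi-Stein, so $M_J$ is generated by global sections of $M$. Submodules of $M_J$ are closed, so \eqref{eqexpand} shows that $H$ generates $M_J$. Choose generators $h_1,\dots,h_l\in H$.

Let $h\in H$, and write $h=\sum_bf_bh_b$ with $f_b\in R_J$. Applying $\Pi$ over the interior of $J$ gives $h=\sum_bf_{b,0}h_b$ there, where $f_{b,0}\in R$ is the constant term of $f_b$. This equality then holds on all of $V\times\Delta^*_\varepsilon$, as one sees over each $\bbk_a$. Hence $H$ is a finite $R$-module.

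An element of $H\otimes_RR_J$ is therefore a convergent Laurent series $\sum_iz^ih'_i$ with $h'_i\in H$. Its image $s\in M_J$ determines it, because $h'_i=\Pi(z^{-i}s)$. Thus $H\otimes_RR_J\simeq M_J$. Since $R\to R_J$ is faithfully flat, $H$ is projective.

This holds for every $J$, which gives the required isomorphism. It also shows that the formation of $H$ commutes with passage to affinoid subdomains of $V$. Finally, the derivations of $V$ commute with $\theta$, so they preserve $H$.
\end{proof}

\begin{cor}\label{corpoly}
Let $V$ be a smooth rigid space over $K$, and let $\bbl$ be de Rham of rank $n$ on $V\times(\Delta^*)^r$. Let $M$ be the pullback of $\DdR(\bbl)$ along $[m]$ in all $r$ variables, restricted to $V\times(\Delta^*_\varepsilon)^r$. Then the sections of $M$ killed by $\theta_1^n,\dots,\theta_r^n$ form a vector bundle $H$ on $V$, and $H\otimes_{\cO_V}\cO\simeq M$.
\end{cor}

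\begin{proof}
We induct on $r$, the case $r=0$ being trivial. Apply Prop. \ref{propfamily} to the last variable, with base $V\times(\Delta^*)^{r-1}$. We obtain a vector bundle $H'$ on this base, with a connection and a horizontal nilpotent endomorphism $\theta_r$.

Choose $c\in K$ with $0<|c|<\varepsilon$. Evaluation at $c$ identifies the connection $H'$ with $\DdR(\bbl|_{z_r=c^m})$. So the induction hypothesis applies to $H'$, and gives a vector bundle $H$ on $V$. It is stable under $\theta_r$, which commutes with the other $\theta_i$.
\end{proof}

\section{Logarithmic extension and algebraicity}\label{secext}

It remains to descend along the Kummer cover, to glue, and to apply GAGA.

\subsection{Logarithmic extension}

\begin{lemma}\label{lemff}
Let $\overline X$ be a smooth rigid space with a strict normal crossings divisor $Z$. Restriction from normalized logarithmic connections on $\overline X$ to connections on $\overline X\setminus Z$ is fully faithful.
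\end{lemma}

\begin{proof}
Faithfulness is clear. By Kiehl's tubular neighbourhood theorem \cite[Thm. 1.18]{Kie67}, each point of $Z$ has an \'etale neighbourhood of the form $V\times\Delta^r$. Here $\Delta$ is the closed unit disc, $Z=\{z_1\cdots z_r=0\}$, and the point lies on $V\times\{0\}$. We may work on such a chart, with both bundles free.

A horizontal map on the complement of $Z$ is then a matrix of Laurent series. We must show that no negative power of any $z_i$ occurs. This can be checked after specializing the other coordinates to classical points off their divisors. So we may assume that $\overline X$ is a disc and $Z=\{0\}$.

For each of the two connections, the eigenvalues of the residue are rational, and no two of them differ by a non-zero integer. By the $p$-adic Fuchs theorem for discs \cite[Thm. 13.2.2]{Ked10}, on a smaller disc there are bases in which $\theta$ acts by the constant residue matrices $B_1$ and $B_2$. A horizontal map $\sum_is_iz^i$ satisfies $(i+B_2)s_i=s_iB_1$. All eigenvalues of $B_1$ and $B_2$ lie in $[0,1)$, so $s_i=0$ for $i\neq0$.
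\end{proof}

\begin{proof}[Proof of Thm. \ref{thmmain}(1)]
By Lem. \ref{lemff}, normalized extensions are unique, and local ones glue. It therefore suffices to construct an extension near $V\times\{0\}$ in a chart $V\times\Delta^r$.

Let $w_1,\dots,w_r$ be the coordinates on the Kummer cover, so that $z_i=w_i^m$, and let $H$ be as in Cor. \ref{corpoly}. The group scheme $\mu_m^r$ preserves $H$. So $H=\bigoplus_aH_a$ is graded by $(\mathbb{Z}/m)^r$, where we give $w^a$ degree $a$. On the region $|z_i|<\varepsilon^m$, define
\[
\overline E=\bigoplus_{a\in\{0,\dots,m-1\}^r}w^aH_{-a}\otimes_{\cO_V}\cO.
\]
This is the $\mu_m^r$-invariant part of the direct image of $H\otimes\cO$. It is a vector bundle, and it restricts to $\DdR(\bbl)$ away from $Z$. It is stable under the derivations of $V$. The operator $z_i\,\partial/\partial z_i=\frac1mw_i\,\partial/\partial w_i$ acts on $w^aH_{-a}$ as $a_i/m$ plus a nilpotent operator. Thus $\overline E$ is normalized, and the eigenvalues of its residues lie in $\frac1m\mathbb{Z}$.
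\end{proof}

\subsection{Algebraicity}

\begin{proof}[Proof of Thm. \ref{thmmain}(2)]
Choose a smooth proper $\overline X\supset X$ whose boundary is a strict normal crossings divisor. By part (1) and rigid GAGA, $\DdR(\bbl)$ is the restriction of the analytification of a normalized algebraic logarithmic connection on $\overline X$. Let $\DdR^{\mathrm{alg}}(\bbl)$ be the restriction of this algebraic connection to $X$.

Let $\mathcal{C}(X)$ be the category of regular singular algebraic connections on $X$ with rational exponents. It is stable under tensor products and pullbacks, and each object has a normalized extension to $\overline X$ \cite{Del70,AB01}. By Lem. \ref{lemff} and GAGA, analytification is fully faithful on $\mathcal{C}(X)$. This gives uniqueness. It also shows that the functoriality of $\DdR$, and its compatibility with tensor products and pullbacks, pass to $\DdR^{\mathrm{alg}}$.
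\end{proof}

\begin{proof}[Proof of Cor. \ref{corsimply}]
The variety $X$, its compactification and the algebraic logarithmic connection descend to a finitely generated subfield of $K$. Embed this subfield in $\mathbb{C}$. The fundamental group of $X(\mathbb{C})$ is finitely generated and has trivial profinite completion. Finitely generated linear groups are residually finite, so the monodromy representation is trivial. A regular singular connection is determined by its monodromy \cite{Del70}, and horizontal sections commute with extension of the base field. Hence $\DdR^{\mathrm{alg}}(\bbl)$ is trivial, and so is $\DdR(\bbl)$.
\end{proof}

\end{document}
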